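\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\talg}{T\mbox{-}\mathrm{Alg}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\CMon}{\operatorname{CMon}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\PrL}{\mathrm{Pr}^{L}}
\newcommand{\la}{\langle}
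\newcommand{\ra}{\rangle}

\title[Pseudo commutative monads and closed categories of algebras]{Eckmann--Hilton theorems for pseudo commutative monads and closed categories of algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the pseudo commutativities on a strongly finitary 2-monad on $\Cat$ with a unital binary operation. They exist only when all operations are linear, and then they correspond to the braidings on the rig category of unary operations. A pseudo commutative operad with a constant and trivial unary part is chaotic, and the 2-monad for braided strict monoidal categories is not pseudo commutative, contrary to a claim in the literature. We then prove that linearity is forced by any closed monoidal structure, with any unit and in any dimension. In particular, monoidal categories, braided monoidal categories and $E_n$-spaces for $1\le n<\infty$ carry no biclosed monoidal structure at all.
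\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A monad is commutative when its operations commute with one another. By work of Linton and Kock, this condition makes the homomorphisms between two algebras into an algebra and leads to a tensor product \cite{Lin66,Koc71}. For categories with structure, the condition has to be read up to isomorphism. Following Kelly \cite{Kel74}, Hyland and Power \cite{HP02} defined a pseudo commutativity on a 2-monad $T$ to be a coherent invertible 2-cell $\Gamma$ that interchanges any two operations. From $\Gamma$ they built a multicategory structure on the 2-category $\talg$ of algebras and pseudo maps. Bourke \cite{Bou17} showed that for accessible $T$ on $\Cat$ this comes from a closed monoidal bicategory, which is symmetric when $\Gamma$ is. Pseudo commutative operads are the input of the multiplicative equivariant $K$-theory of \cite{GMMO23}. Manco \cite{Man25} proved coherence results for $\Gamma$, and showed that the free algebra functor is a pseudo symmetric multifunctor when $\Gamma$ is symmetric.

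This theory starts from a given $\Gamma$, and its scope has been known mainly through examples, such as chaotic operads \cite{GMMO23} and KZ 2-monads \cite{LF11}. One would like to know when $\Gamma$ exists, when it is unique, and when it is symmetric. One would also like to know whether $\talg$ can have a tensor product of some other origin when $\Gamma$ does not exist. We study these questions for structures that contain a binary operation with a unit up to isomorphism. No associativity or coherence is asked of this operation.

Let $R=T1$ be the monoidal category of unary operations. We call $T$ \emph{semiadditive} if, for every finite set $S$, the functor $TS\to R^S$ that extracts the coefficients of an operation is an equivalence. Our first result is a classification.

\begin{thm}\textnormal{(Theorem \ref{classification})}\label{intro1}
Let $T$ be a strongly finitary 2-monad on $\Cat$ with a unital operation. If $T$ is pseudo commutative, then it is semiadditive. If $T$ is semiadditive, its pseudo commutativities correspond bijectively to the braidings of $R$ that are compatible with sums, and the symmetric ones correspond to the symmetries.
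\end{thm}

For operads the answer is more rigid, and it holds over any base. This includes the $G$-categories used in equivariant $K$-theory.

\begin{thm}\textnormal{(Theorem \ref{operads})}\label{intro2}
Let $\Op$ be an operad in internal categories that has a constant and for which $\Op(1)$ is chaotic. Then $\Op$ is pseudo commutative if and only if it is chaotic. In that case the pseudo commutativity is unique and symmetric.
\end{thm}

The preprint \cite{CG13} states that the 2-monad for braided strict monoidal categories has two non-symmetric pseudo commutativities, and this is quoted in \cite{Man25}. In fact it has none (Corollary \ref{braids}). Non-symmetric examples do exist, and we give a family of them in Example \ref{OM}.

Our main theorem shows that semiadditivity is forced by any tensor product, however it is constructed and in every dimension. A \emph{closed product} on a presentable $\infty$-category is a functor $\otimes$ that preserves colimits in each variable and has a right unit. The unit is arbitrary, and $\otimes$ need not be associative or symmetric.

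\begin{thm}\textnormal{(Theorem \ref{main})}\label{intro3}
Let $\C$ be a presentable $\infty$-category that is generated under colimits by co-$H$-objects, and in which every object is a limit of truncated objects. If $\C$ has a closed product, then $\C$ is semiadditive.
\end{thm}

The hypotheses hold for finitary algebraic structures on sets, categories or spaces that contain a unital operation. We draw the following consequences.
\begin{itemize}
\item The 2-categories of monoidal and of braided monoidal categories have no biclosed monoidal structure. For a large class of 2-monads, the theorem of Hyland, Power and Bourke has a converse (Corollary \ref{talg}).
\item $E_m$-algebras in $n$-truncated spaces, for $m\ge1$, have a closed product exactly in the Baez--Dolan stable range $m\ge n+2$ (Corollary \ref{infoperads}).
\item For an $\infty$-categorical Lawvere theory with a unital operation, the closed $E_k$-monoidal structures whose unit is free on one generator are classified by $E_{k+1}$-semirings (Corollary \ref{theories}).
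\item The ordinary category of permutative categories and strict maps has no closed product. So the skew structure of \cite{Bou17} cannot be replaced by a biclosed monoidal one (Corollary \ref{strict}).
\end{itemize}

Several earlier results are close to ours. The one-dimensional form of Theorem \ref{intro1} is classical: a commutative variety with a unital operation consists of modules over a commutative semiring (see \cite{JM70,CJ13}). Foltz, Lair and Kelly \cite{FLK80} showed that several particular varieties, including monoids, groups and rings, have no biclosed monoidal structure. Theorem \ref{intro3} gives a uniform reason for these three cases and extends it to higher categories. Gepner, Groth and Nikolaus \cite{GGN15} constructed the tensor product of commutative monoids in a presentable $\infty$-category and proved that it is unique. The idea of gaining one degree of truncation from each Eckmann--Hilton argument comes from the work of Schlank and Yanovski on tensor products of $\infty$-operads \cite{SY19}. In our setting there is no operad, and the unit need not carry a comultiplication. The new point is to run the induction on the unit itself, by writing it as a colimit of objects that do.

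We do not classify pseudo commutative 2-monads without a unital operation. We also do not know whether the hypothesis on truncated objects can be dropped from Theorem \ref{intro3}.

\textbf{Outline}: Section \ref{sec:def} describes pseudo commutativities in terms of operations. Section \ref{sec:class} proves the classification, and Section \ref{sec:op} treats operads. Section \ref{sec:closed} proves the main theorem and its corollaries. It is the only section that uses $\infty$-categories. The comparison with the axioms of Hyland and Power is in Appendix \ref{app}.

\section{Pseudo commutative 2-monads and their operations}\label{sec:def}

Let $(T,\eta,\mu)$ be a 2-monad on $\Cat$, with the strengths $t_1,t_2$ determined by its enrichment. We write $\talg$ for the 2-category of strict algebras and pseudo maps \cite{BKP89}. Finite sets are regarded as discrete categories.

\begin{defi}
For a finite set $S$, an \emph{$S$-ary operation} is an object of $TS$. The operations $x_s=\eta(s)$ are the \emph{variables}, and the objects of $T\emptyset$ are the \emph{constants}. A family $\la y_s\ra_s$ of objects of an algebra $X$ determines a strict map $TS\to X$ with $x_s\mapsto y_s$. We write $\alpha\la y_s\ra_s$ for the image of an object or morphism $\alpha$ of $TS$. This is functorial in $\alpha$ and in the $y_s$. When $X$ is free on a finite set, we call it \emph{substitution}.

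A \emph{unital operation} of $T$ consists of a constant $0$, a binary operation $x_1+x_2$, and isomorphisms $x+0\cong x\cong 0+x$ in $T1$.
\end{defi}

\begin{defi}[{\cite{HP02}}]\label{pc}
Consider the 2-natural transformations
\[
\omega=\mu\circ Tt_2\circ t_1,\qquad \omega'=\mu\circ Tt_1\circ t_2
\]
from $TA\times TB$ to $T(A\times B)$. A \emph{pseudo commutativity} is an invertible modification $\Gamma\colon\omega\Rightarrow\omega'$ that satisfies the seven axioms recalled in Appendix \ref{app}.
\end{defi}

On finite sets $S$ and $S'$, a pseudo commutativity gives isomorphisms
\begin{equation}\label{gamma}
\Gamma_{\alpha,\beta}\colon \alpha\la\beta\la x_{st}\ra_t\ra_s\longrightarrow\beta\la\alpha\la x_{st}\ra_s\ra_t
\end{equation}
in $T(S\times S')$, natural in $\alpha\in TS$ and $\beta\in TS'$. We write $\Gamma_{\alpha,\beta}(y)$ for the value of \eqref{gamma} on a matrix $y=\la y_{st}\ra$ of objects of an algebra. The \emph{transpose} $\Gamma^\dagger_{\alpha,\beta}$ is the inverse of $\Gamma_{\beta,\alpha}$, evaluated on the transposed matrix of variables. We say that $\Gamma$ is \emph{symmetric} if $\Gamma^\dagger=\Gamma$. The axioms imply the following three conditions.
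\begin{itemize}
\item[(U)] $\Gamma_{\alpha,\beta}$ is an identity if $\alpha$ or $\beta$ is a variable.
\item[(L)] For $\Phi\in TK$, a family $\alpha^k\in TS$ indexed by $k\in K$, and $\beta\in TS'$,
\[
\Gamma_{\Phi\la\alpha^k\ra_k,\beta}=\Gamma_{\Phi,\beta}(y)\circ\Phi\la\Gamma_{\alpha^k,\beta}\ra_k,
\qquad\text{where } y_{kt}=\alpha^k\la x_{st}\ra_s .
\]
\item[(R)] $\Gamma^\dagger$ satisfies (L).
\end{itemize}

\begin{defi}[{\cite{KL93}}]
The 2-monad $T$ is \emph{strongly finitary} if $TA\cong\int^S TS\times A^S$ canonically, where $S$ ranges over finite sets.
\end{defi}

This holds for the 2-monad of any operad in $\Cat$. More generally, it holds for any structure presented by functors $A^n\to A$, natural transformations between their composites, and equations. The next lemma is proved in Appendix \ref{app}.

\begin{lem}\label{finite}
Let $T$ be strongly finitary. Restriction to finite sets is a bijection from pseudo commutativities to natural families of isomorphisms \eqref{gamma} that satisfy \textnormal{(U)}, \textnormal{(L)} and \textnormal{(R)}. It commutes with transposition.
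\end{lem}

\section{The classification of pseudo commutativities}\label{sec:class}

A category is \emph{chaotic} if there is exactly one morphism from any object to any other.

\begin{notn}
Suppose that $T$ has a constant $0$. Put $R=T1$, with variable $x$, and write $a(y)$ for the value of $a\in R$ on $y$. The product $a\cdot b=a(b)$ makes $R$ a strict monoidal category with unit $x$. For an object or morphism $\alpha$ of $TS$ and $s\in S$, the \emph{component} $\alpha|_s$ is obtained by substituting $x$ for $x_s$ and $0$ for the other variables. The components define a functor
\[
\rho_S\colon TS\to R^S .
\]
We call $T$ \emph{semiadditive} if $\rho_S$ is an equivalence for every finite set $S$. For $S=\emptyset$ this says that $T\emptyset$ is chaotic, so the notion does not depend on the choice of $0$.
\end{notn}

\begin{rmk}\label{convention}
Suppose that $T\emptyset$ is chaotic. An operation applied to constants is a constant, so it is uniquely isomorphic to $0$ in $T\emptyset$. Applying operations to these isomorphisms gives, for instance,
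\[
\bigl(\alpha\la\beta\la x_{st}\ra_t\ra_s\bigr)\big|_{(s,t)}\cong\alpha|_s\cdot\beta|_t,
\qquad
\bigl(\beta\la\alpha\la x_{st}\ra_s\ra_t\bigr)\big|_{(s,t)}\cong\beta|_t\cdot\alpha|_s .
\]
Such isomorphisms are natural in the operations and compatible with substitution, because parallel morphisms of $T\emptyset$ are equal. We omit them from the notation. They are identities when $T\emptyset=1$, as for permutative categories.
\end{rmk}

\begin{lem}\label{chaotic}
If the two projections $X\times X\to X$ of a category $X$ are naturally isomorphic, then $X$ is chaotic.
\end{lem}
\begin{proof}
Let $\theta_{a,b}\colon a\to b$ be the isomorphism. For any $f\colon a\to b$, naturality in the second variable gives $f\theta_{a,a}=\theta_{a,b}$. Thus $f=\theta_{a,b}\theta_{a,a}^{-1}$.
\end{proof}

\begin{prop}\label{necessary}
A pseudo commutative 2-monad on $\Cat$ with a unital operation is semiadditive.
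\end{prop}
\begin{proof}
For constants $\alpha$ and $\beta$, the isomorphism \eqref{gamma} goes from $\alpha$ to $\beta$. By Lemma \ref{chaotic}, $T\emptyset$ is chaotic.

Let $S$ be nonempty, and let $\sigma\in TS$ be the sum of the variables, in some order and bracketing. Then $\sigma|_s\cong x$ for all $s$. Define $\Sigma\colon R^S\to TS$ by $\Sigma\la a_s\ra=\sigma\la a_s(x_s)\ra_s$. Its components are $\sigma|_s\cdot a_s\cong a_s$, so $\rho_S\Sigma\cong 1$.

Now evaluate $\Gamma_{\alpha,\sigma}$ on the diagonal matrix with $y_{ss}=x_s$ and $y_{st}=0$ for $s\ne t$. We get
\[
\alpha\;\cong\;\alpha\la\sigma|_s(x_s)\ra_s\;\cong\;\sigma\la\alpha|_t(x_t)\ra_t\;=\;\Sigma\rho_S(\alpha),
\]
naturally in $\alpha$. Hence $\Sigma\rho_S\cong1$.
\end{proof}

Suppose now that $T$ is semiadditive, and fix a unital operation. For $b\in R$, the unit isomorphisms identify the components of $b(x_1)+b(x_2)$ and of $b(x_1+x_2)$ with $b$. So there is a unique isomorphism
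\[
\delta_b\colon b(x_1)+b(x_2)\to b(x_1+x_2)
\]
whose components are identities under these identifications. In $R$ we have $(a+a')\cdot b=a\cdot b+a'\cdot b$, and $\delta$ provides the other distributive law.

\begin{defi}\label{additive}
Let $c_{a,b}\colon a\cdot b\to b\cdot a$ be a natural isomorphism on $R$, and put $c^\dagger_{a,b}=c_{b,a}^{-1}$. We call $c$ an \emph{additive braiding} if both $c$ and $c^\dagger$ satisfy
\begin{align}
c_{a\cdot a',b}&=(c_{a,b}\cdot a')\circ(a\cdot c_{a',b}),\label{hex}\\
c_{a+a',b}&=\delta_b\la a,a'\ra\circ(c_{a,b}+c_{a',b}),\label{add}\\
c_{0,b}&=\text{the isomorphism } 0\cong b(0)\text{ coming from }T\emptyset.\label{zero}
\end{align}
It is a \emph{symmetry} if $c^\dagger=c$.
\end{defi}

Equation \eqref{hex} for $c$ and $c^\dagger$ says that $c$ is a braiding, and it implies that $c_{x,b}$ and $c_{b,x}$ are identities. The other two equations relate the braiding to distributivity, as in a braided rig category \cite{BG20}. By naturality,
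\begin{equation}\label{delta}
\text{the components of }\delta_b\text{ are } c_{(x+0),b}\text{ and } c_{(0+x),b}
\end{equation}
for any braiding $c$ of $R$.

\begin{lem}\label{forward}
Let $T$ be semiadditive, and let $\Gamma$ be a natural family \eqref{gamma} satisfying \textnormal{(U)}, \textnormal{(L)} and \textnormal{(R)}. Then its restriction $c$ to unary operations is an additive braiding, and
\begin{equation}\label{components}
\Gamma_{\alpha,\beta}|_{(s,t)}=c_{\alpha|_s,\beta|_t}.
\end{equation}
\end{lem}
\begin{proof}
Condition (L) for unary operations is \eqref{hex}. Condition (L) for $K=\emptyset$ says that $\Gamma_{0,\beta}$ comes from a morphism of $T\emptyset$, which gives \eqref{zero}.

The operation $\alpha|_s$ is obtained from $\alpha$ by substituting $x$ and $0$. So by (L), (U) and the previous sentence, $\Gamma_{\alpha|_s,\beta}$ is obtained from $\Gamma_{\alpha,\beta}$ by setting all rows other than $s$ equal to $0$. In the same way, (R) allows us to set all columns other than $t$ equal to $0$. This proves \eqref{components}.

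By \eqref{components} and \eqref{delta}, $\Gamma_{+,b}=\delta_b$. So (L) for $\Phi=+$ gives \eqref{add}. The same arguments apply to $\Gamma^\dagger$, whose restriction is $c^\dagger$.
\end{proof}

\begin{lem}\label{backward}
Let $T$ be semiadditive and let $c$ be an additive braiding. Then \eqref{components} defines a natural family $\Gamma$ that satisfies \textnormal{(U)}, \textnormal{(L)} and \textnormal{(R)}.
\end{lem}
\begin{proof}
Since $\rho_{S\times S'}$ is fully faithful, \eqref{components} defines a unique isomorphism $\Gamma_{\alpha,\beta}$. It is natural because $c$ is. The components of a variable are $x$ and $0$, so (U) follows from $c_{x,b}=1$ and \eqref{zero}, applied to $c$ and $c^\dagger$. The family defined by $c^\dagger$ is $\Gamma^\dagger$, so it remains only to prove (L).

Call $\Phi\in TK$ \emph{good} if (L) holds for $\Phi$ and all $\alpha^k$ and $\beta$. We first reduce this to a condition in $R$. Take the $(s,t)$ component of (L), and put $a_k=\alpha^k|_s$ and $b=\beta|_t$. The left side becomes $c_{\Phi\la a_k\ra,b}$, and $\Phi\la\Gamma_{\alpha^k,\beta}\ra$ becomes $\Phi\la c_{a_k,b}\ra$. The factor $\Gamma_{\Phi,\beta}(y)$ becomes the value of $\Gamma_{\Phi,\beta}$ on a matrix whose column $t$ is $\la a_k\ra$ and whose other columns consist of constants. Setting those other columns equal to $0$ in $\Gamma_{\Phi,\beta}$ gives $\Gamma_{\Phi,b}$, since both morphisms of $TK$ have components $c_{\Phi|_k,b}$. Hence $\Phi$ is good if
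\[
c_{\Phi\la a_k\ra,b}=\Gamma_{\Phi,b}\la a_k\ra\circ\Phi\la c_{a_k,b}\ra
\qquad\text{for all } a_k,b\in R.
\]

Unary operations are therefore good by \eqref{hex}, and $0$ is good by \eqref{zero}. The operation $+$ is good by \eqref{add}, since $\Gamma_{+,b}=\delta_b$ by \eqref{delta}. Variables are good by (U). By naturality, an operation isomorphic to a good one is good.

Next suppose that $\Phi\in TK$ and $\Psi^k\in TL$ are good. Omitting the matrices from the notation, we have
\begin{align*}
\Gamma_{\Phi\la\Psi^k\la\alpha^l\ra\ra,\beta}
&=\Gamma_{\Phi,\beta}\circ\Phi\la\Gamma_{\Psi^k\la\alpha^l\ra,\beta}\ra\\
&=\Gamma_{\Phi,\beta}\circ\Phi\la\Gamma_{\Psi^k,\beta}\ra\circ\Phi\la\Psi^k\la\Gamma_{\alpha^l,\beta}\ra\ra\\
&=\Gamma_{\Phi\la\Psi^k\ra,\beta}\circ\Phi\la\Psi^k\la\Gamma_{\alpha^l,\beta}\ra\ra .
\end{align*}
The first and third equalities use that $\Phi$ is good, and the second uses that the $\Psi^k$ are. So $\Phi\la\Psi^k\ra$ is good.

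Finally, every $\Phi\in TK$ is isomorphic to the sum of the operations $\Phi|_k(x_k)$, because the two have isomorphic components. Hence every operation is good.
\end{proof}

\begin{thm}\label{classification}
Let $T$ be a strongly finitary 2-monad on $\Cat$ with a unital operation. If $T$ is not semiadditive, it has no pseudo commutativity. If $T$ is semiadditive, restriction to unary operations is a bijection from the pseudo commutativities on $T$ to the additive braidings of $R$. Under this bijection the symmetric pseudo commutativities correspond to the symmetries.
\end{thm}
\begin{proof}
The first assertion is Proposition \ref{necessary}. By Lemmas \ref{finite} and \ref{forward}, restriction is well defined, and it is injective by \eqref{components}. It is surjective by Lemmas \ref{finite} and \ref{backward}. It sends $\Gamma^\dagger$ to $c^\dagger$, which gives the last assertion.
\end{proof}

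For many 2-monads the braiding is forced.

\begin{cor}\label{generated}
Let $T$ be strongly finitary with a unital operation, and suppose that every object of $R$ is isomorphic to a finite sum of copies of $x$. Then $T$ is pseudo commutative if and only if it is semiadditive. In that case the pseudo commutativity is unique and symmetric.
\end{cor}
\begin{proof}
Let $T$ be semiadditive. By naturality, \eqref{add} and \eqref{zero}, an additive braiding is determined by the identities $c_{x,b}$. So there is at most one, and it equals its transpose. It remains to construct one.

Call an operation a \emph{sum} if it is built from $+$ and $0$ and uses each of its variables exactly once. The unit isomorphisms identify each component of a sum with $x$. Between two sums of the same arity there is a unique isomorphism compatible with these identifications, which we call \emph{canonical}. Canonical isomorphisms are closed under composition and substitution.

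For a sum $\sigma$, let $\bar\sigma\in R$ be obtained by setting all variables equal to $x$. For sums $\sigma$ and $\tau$, define $c_{\bar\sigma,\bar\tau}$ by setting all variables equal to $x$ in the canonical isomorphism
\[
\sigma\la\tau\la x_{st}\ra_t\ra_s\to\tau\la\sigma\la x_{st}\ra_s\ra_t .
\]
For $b\in R$, let $\delta_{b,\sigma}\colon\sigma\la b(x_s)\ra_s\to b(\sigma)$ be the isomorphism with identity components. It is natural in $b$.

Substituting $x_s$ for $x_{st}$ in the canonical isomorphism gives $\delta_{\bar\tau,\sigma}$. Indeed, its restriction to row $s$ has identity components, so it is the isomorphism induced by $\sigma|_s\cong x$. Thus $c_{\bar\sigma,\bar\tau}$ is natural in $\bar\tau$. Exchanging rows and columns shows that it is natural in $\bar\sigma$. It therefore extends uniquely to a natural isomorphism on $R$, with $c^\dagger=c$.

On objects of the form $\bar\sigma$, the equations \eqref{hex}--\eqref{zero} are images of equations between parallel canonical isomorphisms. So they hold there, and by naturality they hold everywhere.
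\end{proof}

This covers symmetric monoidal categories, categories with finite coproducts, and categories with finite products. For these, $R$ is equivalent to the groupoid of finite sets, the category of finite sets, and its opposite.

\section{Pseudo commutative operads}\label{sec:op}

Let $\V$ be a category with finite limits, such as sets or $G$-spaces, and let $\Op$ be an operad in the category of internal categories in $\V$. An internal category is \emph{chaotic} if its source and target maps identify its object of morphisms with the square of its object of objects. The operad is chaotic if every $\Op(n)$ is. A \emph{constant} is a map from the terminal category to $\Op(0)$.

\begin{defi}[{\cite{CG13,GMMO23}}]\label{pcop}
A \emph{pseudo commutativity} on $\Op$ consists of invertible 2-cells between the two maps $\Op(j)\times\Op(k)\to\Op(jk)$ given by
\[
(\alpha,\beta)\mapsto\gamma(\alpha;\beta,\dots,\beta),\qquad
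(\alpha,\beta)\mapsto\gamma(\beta;\alpha,\dots,\alpha)\tau_{j,k}.
\]
Here $\tau_{j,k}$ is the permutation that matches the inputs by transposing a $j\times k$ matrix. These 2-cells are subject to axioms, which are equalities between 2-cells with values in the categories $\Op(n)$. We will not need their form.
\end{defi}

\begin{thm}\label{operads}
Suppose that $\Op$ has a constant and that $\Op(1)$ is chaotic. Then $\Op$ is pseudo commutative if and only if it is chaotic, and in that case the pseudo commutativity is unique and symmetric. If $\V$ is the category of sets and the 2-monad of $\Op$ is pseudo commutative, then $\Op$ is chaotic.
\end{thm}
\begin{proof}
If $\Op$ is chaotic, there is a unique 2-cell between any two maps into $\Op(n)$. This gives existence, uniqueness and symmetry, as observed in \cite{GMMO23}.

Conversely, suppose that 2-cells as in Definition \ref{pcop} are given. Take $j=k=n$ and insert the constant in all inputs off the diagonal. This gives an isomorphism
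\[
\gamma(\alpha;\beta|_1,\dots,\beta|_n)\cong\gamma(\beta;\alpha|_1,\dots,\alpha|_n)
\]
of maps $\Op(n)\times\Op(n)\to\Op(n)$. Here $\alpha|_s\in\Op(1)$ is obtained by inserting the constant in all inputs other than $s$. Since $\Op(1)$ is chaotic, $\alpha|_s$ and $\beta|_s$ are naturally isomorphic to the unit of the operad. So the two projections of $\Op(n)\times\Op(n)$ are isomorphic. By Lemma \ref{chaotic}, the category $\V(U,\Op(n))$ is chaotic for every $U\in\V$. Hence $\Op(n)$ is chaotic.

For the last assertion, the 2-monad is $TA=\coprod_m\Op(m)\times_{\Sigma_m}A^m$. If $S$ has $n$ elements, the operations in which every variable occurs exactly once form a summand of $TS$ isomorphic to $\Op(n)$. Both $\omega$ and $\omega'$ preserve these summands. So a pseudo commutativity on $T$ restricts to 2-cells as in Definition \ref{pcop}.
\end{proof}

\begin{cor}\label{braids}
The 2-monad for braided strict monoidal categories has no pseudo commutativity.
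\end{cor}
\begin{proof}
Its operad has $\Op(0)=\Op(1)=1$. An object of $\Op(2)$ has as its automorphism group the pure braid group on two strands, so $\Op(2)$ is not chaotic.
\end{proof}

\begin{rmk}
Since this contradicts \cite{CG13}, we give a direct check. Let $\alpha=\beta=x_1\otimes x_2$, and let $f$ be the full twist of $\alpha$. By naturality, $\Gamma_{\alpha,\beta}$ would conjugate $\omega(f,1)$ to $\omega'(f,1)$. These are pure braids on four strands labelled $x_{11},x_{12},x_{21},x_{22}$. The first twists the two rows around each other, and the second twists the two strands of each column. The linking number of $x_{11}$ and $x_{22}$ is $\pm1$ in the first and $0$ in the second. But conjugation preserves the linking numbers of labelled strands.
\end{rmk}

\begin{rmk}
The fixed points of a chaotic $G$-category form a chaotic category, which is empty or contractible. Consider $\Sigma$-free operads in $G$-categories with $\Op(1)$ chaotic and with a $G$-fixed object in every arity. By Theorem \ref{operads}, the pseudo commutative ones all have $N_\infty$ operads as their classifying spaces \cite{BH15}. Every $N_\infty$ homotopy type arises from a chaotic operad \cite{Rub21}. For these operads, the symmetry hypothesis in the theorems of \cite{Man25} is automatic.
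\end{rmk}

\begin{ex}\label{OM}
Let $M$ be a small strict monoidal category and let $P$ be the 2-monad for permutative categories. Then $TA=P(M\times A)$ is the 2-monad of an operad with $\Op(n)=E\Sigma_n\times M^n$. Its algebras are permutative categories on which $M$ acts by strict maps. It is semiadditive, and $R=PM$ has the product $\la m_i\ra\cdot\la n_j\ra=\la m_in_j\ra$, ordered lexicographically.

The words of length one form a copy of $M$ that generates $R$ under sums. So an additive braiding of $R$ is determined by a braiding of $M$. Conversely, a braiding of $M$ extends to $R$ by transposing the indices and applying $c_{m_i,n_j}$ to each letter. The equations \eqref{hex}--\eqref{zero} hold on the underlying permutations and letter by letter. By Theorem \ref{classification}, the pseudo commutativities on $T$ correspond to the braidings of $M$.

For instance, let $M$ be the groupoid whose objects are the integers, each with automorphism group $\mathbb{C}^\times$, and with no other morphisms. Its braidings are $c_{m,n}=q^{mn}$ for $q\in\mathbb{C}^\times$. We obtain infinitely many pseudo commutativities on one 2-monad, and exactly two of them are symmetric.
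\end{ex}

\section{Closed products and semiadditivity}\label{sec:closed}

Proposition \ref{necessary} used the interchange isomorphisms directly. A closed structure with an arbitrary unit provides no such isomorphisms, and in higher dimensions a single Eckmann--Hilton argument is not enough. We deal with both problems by one induction.

We use $\infty$-categories as in \cite{HTT,HA}, and write $\Sp$ for spaces. Throughout, $\C$ is a presentable $\infty$-category with initial object $\emptyset$ and terminal object $*$. It is \emph{semiadditive} if $\emptyset\to*$ and the resulting maps $X\sqcup Y\to X\times Y$ are equivalences. An object $Z$ is \emph{$n$-truncated} if all spaces $\Map(X,Z)$ are, and \emph{truncated} if this holds for some $n$.

\begin{defi}
A \emph{closed product} on $\C$ is a functor $\otimes\colon\C\times\C\to\C$ that preserves colimits in each variable, together with an object $I$ and an equivalence $(-)\otimes I\simeq 1_\C$.
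\end{defi}

Every biclosed monoidal structure is a closed product. We write $[A,-]$ for the right adjoint of $(-)\otimes A$. It preserves limits and $n$-truncated objects. The functor $[-,Z]$ sends colimits to limits, and $[I,Z]\simeq Z$. A map $a\colon A\to I$ induces a natural map $a^*\colon Z\to[A,Z]$.

\begin{defi}
An object $G$ is a \emph{co-$H$-object} if there are maps $e\colon G\to\emptyset$ and $d\colon G\to G\sqcup G$ such that $(1\sqcup e)d$ and $(e\sqcup1)d$ are homotopic to the identity of $G$.
\end{defi}

If a structure contains a unital operation, its free algebras are co-$H$-objects. The map $e$ sends the generators to $0$, and $d$ sends each generator to the sum of its two copies.

\begin{lem}\label{key}
Suppose that $\C$ has a closed product, that it is generated under colimits by a class $\mathcal G$ of objects, and that every object is a limit of truncated objects. Let $\varphi\colon P\to Q$ be a morphism with the following properties, for all $G\in\mathcal G$ and $Z\in\C$.
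\begin{enumerate}
\item The map $\varphi^*\colon\Map(Q,[G,Z])\to\Map(P,[G,Z])$ has a section $s$ up to homotopy.
\item For every $a\colon G\to I$, the two maps $\Map(Q,Z)\to\Map(Q,[G,Z])$ given by $h\mapsto a^*h$ and $h\mapsto s(a^*h\varphi)$ are homotopic.
\end{enumerate}
Then $\varphi$ is an equivalence.
\end{lem}
\begin{proof}
Write $\varphi_Z\colon\Map(Q,Z)\to\Map(P,Z)$ for precomposition with $\varphi$, and $L(f)$ for its fiber over $f\colon P\to Z$. It suffices to show that $\varphi_Z$ is an equivalence for every truncated $Z$. Fix $n\ge0$. We prove, by descending induction on $k\ge-2$, that $\varphi_Z$ is $k$-truncated for all $n$-truncated $Z$. This is clear for $k=n$. Assume it for some $k\ge-1$, and let $Z$ be $n$-truncated. The inductive hypothesis applies to all the objects $[A,Z]$.

Suppose first that $k\ge0$. Let $h\colon Q\to Z$, put $f=h\varphi$, and let $\theta\in\pi_k(L(f),h)$. We must show that $\theta$ is trivial. For $k=0$ this means that $\theta$ is the base point. Each $a\colon A\to I$ gives an element
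\[
a^*\theta\in\pi_k(L(a^*f),a^*h).
\]
Let $\mathcal A$ be the class of objects $A$ such that $a^*\theta$ is trivial for every $a\colon A\to I$.

We claim that $\mathcal G\subseteq\mathcal A$. Let $G\in\mathcal G$ and $a\colon G\to I$. Put $E=\Map(Q,[G,Z])$ and $B=\Map(P,[G,Z])$, and consider the exact sequence
\[
\pi_{k+1}(E,a^*h)\to\pi_{k+1}(B,a^*f)\to\pi_k(L(a^*f),a^*h)\to\pi_k(E,a^*h).
\]
By (2), the point $a^*h$ lies in the path component of $s(a^*f)$. So the first map is surjective by (1), and the last map has trivial kernel. By (2) again, the composite $L(f)\to\Map(Q,Z)\to E$ is homotopic to the constant map at $s(a^*f)$. So $a^*\theta$ lies in that kernel, and it is trivial.

Next, $\mathcal A$ is closed under colimits. Let $A=\operatorname{colim}_jA_j$ with $A_j\in\mathcal A$, and let $a\colon A\to I$ have restrictions $a_j$. Since $[A,Z]=\lim_j[A_j,Z]$, we have
\[
L(a^*f)\simeq\lim_jL(a_j^*f)
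\]
as pointed spaces. The terms are $k$-truncated, so their $k$-fold loop spaces are discrete. A limit of discrete spaces embeds in their product. Hence $\pi_kL(a^*f)\to\prod_j\pi_kL(a_j^*f)$ is injective, and $a^*\theta$ is trivial.

It follows that $I\in\mathcal A$. Taking $a$ to be the identity shows that $\theta$ is trivial. So $\varphi_Z$ is $(k-1)$-truncated.

Suppose finally that $k=-1$. For $G\in\mathcal G$, the map $\varphi_{[G,Z]}$ is an inclusion of path components and has a section, so it is an equivalence. The class of objects $A$ for which $\varphi_{[A,Z]}$ is an equivalence is closed under colimits. It therefore contains $I$, and $\varphi_Z$ is an equivalence.
\end{proof}

\begin{thm}\label{main}
Let $\C$ be a presentable $\infty$-category that is generated under colimits by co-$H$-objects, and in which every object is a limit of truncated objects. If $\C$ has a closed product, then $\C$ is semiadditive.
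\end{thm}
\begin{proof}
We apply Lemma \ref{key} twice, with $\mathcal G$ the class of co-$H$-objects. Fix $G\in\mathcal G$, with structure maps $e$ and $d$, and let $a\colon G\to I$.

First let $\varphi$ be the map $\emptyset\to*$. A section in (1) is a map $*\to[G,Z]$, and we take $e^*_Z\colon *\simeq[\emptyset,Z]\to[G,Z]$. Both $a^*_Z$ and $e^*_Z$ are natural in $Z$, and $[G,*]$ is terminal. So for $h\colon*\to Z$ we have homotopies
\[
a^*_Z\,h\simeq[G,h]\,a^*_*\simeq[G,h]\,e^*_*\simeq e^*_Z ,
\]
natural in $h$. This proves (2). Hence $\C$ is pointed.

Now let $\varphi=(i_1,i_2)\colon X\sqcup Y\to X\times Y$. The map $d$ induces a multiplication
\[
m_Z\colon[G,Z]\times[G,Z]\simeq[G\sqcup G,Z]\to[G,Z],
\]
natural in $Z$, with $m_Z(1,0)\simeq1\simeq m_Z(0,1)$. Thus $s(f,g)=m_Z\circ(f\times g)$ is a section as required in (1).

For (2), consider the map
\[
u=m_{X\times Y}\circ(a^*i_1\times a^*i_2)\colon X\times Y\to[G,X\times Y]\simeq[G,X]\times[G,Y].
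\]
By naturality of $m$, its first projection is $m_X(a^*\mathrm{pr}_X,0)\simeq a^*\mathrm{pr}_X$. Likewise its second projection is $a^*\mathrm{pr}_Y$. So $u\simeq a^*_{X\times Y}$. For $h\colon X\times Y\to Z$, the naturality of $a^*$ and $m$ now gives homotopies
\begin{align*}
s(a^*h\varphi)&=m_Z\circ(a^*hi_1\times a^*hi_2)\\
&\simeq m_Z\circ([G,h]\times[G,h])\circ(a^*i_1\times a^*i_2)\\
&\simeq[G,h]\circ u\;\simeq\;[G,h]\circ a^*_{X\times Y}\;\simeq\;a^*_Z\,h,
\end{align*}
natural in $h$. This proves (2), so $\varphi$ is an equivalence.
\end{proof}

\begin{rmk}
Both the generators and the unit are needed. Pointed spaces are closed under the smash product and are not semiadditive, but $S^0$ is not a colimit of co-$H$-spaces. Pointed connected spaces are generated by the co-$H$-space $S^1$ and are not semiadditive. Their smash product preserves colimits in each variable, but it has no unit. By the theorem, they have no closed product at all.
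\end{rmk}

We return to 2-monads. By a closed product on $\talg$ we mean one on the $(2,1)$-category obtained by discarding the non-invertible 2-cells. Any biclosed monoidal structure on the 2-category $\talg$ gives one.

\begin{cor}\label{talg}
Let $T$ be a finitary 2-monad on $\Cat$ with a unital operation.
\begin{enumerate}
\item If $\talg$ has a closed product, then $T$ is semiadditive. In particular, the 2-categories of monoidal and of braided monoidal categories have no closed product.
\item Suppose that $T$ satisfies the hypotheses of Corollary \ref{generated}, or that it is the 2-monad of an operad with $\Op(1)$ chaotic. Then $\talg$ has a closed product if and only if $T$ is pseudo commutative.
\end{enumerate}
\end{cor}
\begin{proof}
Lack \cite{Lac07} constructs a combinatorial model structure on the strict algebras and strict maps, whose weak equivalences are the underlying equivalences of categories. Its derived hom-categories are the categories of pseudo maps. So the $(2,1)$-category $\talg$ is presentable, and all its objects are $1$-truncated. The forgetful functor to $\Cat$ is a conservative right adjoint. Hence the free algebras on $[0]$ and $[1]$ generate $\talg$ under colimits, and they are co-$H$-objects.

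If there is a closed product, Theorem \ref{main} shows that $\talg$ is semiadditive. The functor $\rho_S$ is the comparison from the coproduct of $S$ copies of $T1$ to their product, so it is an equivalence. For monoidal categories $\rho_2$ is not full, since $x_1\otimes x_2$ and $x_2\otimes x_1$ are not isomorphic. For braided monoidal categories it is not faithful, since the full twist has trivial components. This proves (1).

For (2), either condition implies that $T$ is semiadditive, by (1) or by Proposition \ref{necessary}. In the case of an operad, $\rho_S$ preserves the number of occurrences of each variable. It therefore restricts to an equivalence $\Op(n)\to\Op(1)^n$. So $\Op$ is chaotic, and the hypotheses of Corollary \ref{generated} hold in this case too. By that corollary, $T$ is symmetric pseudo commutative. By \cite{Bou17}, $\talg$ is then a closed symmetric monoidal bicategory.
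\end{proof}

Let $\Sp_{\le n}$ be the $\infty$-category of $n$-truncated spaces, with $\Sp_{\le\infty}=\Sp$. We use the following results of \cite{GGN15}. The $\infty$-category $\CMon(\Sp)$ of $E_\infty$-spaces is an idempotent algebra in $\PrL$. Its modules are the semiadditive presentable $\infty$-categories, and $\CMon(\C)\simeq\CMon(\Sp)\otimes\C$. In particular, $\CMon(\Sp_{\le n})$ is closed symmetric monoidal.

\begin{cor}\label{infoperads}
Let $\Op$ be a one-colored $\infty$-operad with $\Op(0)$ and $\Op(1)$ contractible and $\Op(2)$ nonempty. Let $0\le n\le\infty$. Then $\Alg_\Op(\Sp_{\le n})$ has a closed product if and only if every $\Op(k)$ is $n$-connected. For the little $m$-cubes operad with $1\le m<\infty$, this happens exactly when $m\ge n+2$.
\end{cor}
\begin{proof}
The free algebra $F(1)$ on a point is a co-$H$-object and generates under colimits. Every algebra is the limit of its Postnikov tower, since truncation preserves finite products. If there is a closed product, Theorem \ref{main} shows that $F(k)\to F(1)^k$ is an equivalence. This map preserves the number of occurrences of each generator. On the summands where each generator occurs once, it is the map $\tau_{\le n}\Op(k)\to\tau_{\le n}\Op(1)^k\simeq*$. So $\Op(k)$ is $n$-connected.

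Conversely, if every $\Op(k)$ is $n$-connected, then $\Op\to E_\infty$ induces an equivalence of monads on $\Sp_{\le n}$. So $\Alg_\Op(\Sp_{\le n})\simeq\CMon(\Sp_{\le n})$. Finally, the spaces $E_m(k)$ are $(m-2)$-connected, and $E_m(2)\simeq S^{m-1}$.
\end{proof}

The same argument shows that $E_m$-monoidal $\infty$-categories have no closed product for $1\le m<\infty$. Each of them is the limit of its homotopy $n$-categories, and the free ones on finite sets are the free $E_m$-spaces.

The next corollary is the form that Theorem \ref{classification} takes for algebras in spaces. An \emph{$E_k$-semiring} is an $E_k$-algebra in $\CMon(\Sp)$.

\begin{cor}\label{theories}
Let $\C$ be the $\infty$-category of models in spaces of a one-sorted $\infty$-categorical Lawvere theory. Suppose that the free model $F$ on one generator is a co-$H$-object. If $\C$ has a closed product, then $\C$ is the $\infty$-category of modules over the $E_1$-semiring $R=\operatorname{End}(F)$. In that case, for $1\le k\le\infty$, the space of biclosed $E_k$-monoidal structures on $\C$ with unit $F$ is equivalent to the space of $E_{k+1}$-semiring structures that refine $R$.
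\end{cor}
\begin{proof}
As in the previous proof, $F$ generates and Postnikov towers converge. So $\C$ is semiadditive by Theorem \ref{main}, and it is a module over $\V=\CMon(\Sp)$. The functor $\Map(F,-)\colon\C\to\V$ is conservative. It preserves sifted colimits and finite products, hence all colimits. It is $\V$-linear because $\V$ is idempotent. By \cite[Prop.~4.8.5.8]{HA}, $\C$ is the $\infty$-category of $R$-modules in $\V$, with $F$ corresponding to $R$.

By \cite[\S4.8.5]{HA}, sending an algebra to its $\infty$-category of modules, pointed by the free module, is a fully faithful symmetric monoidal functor
\[
\Alg_{E_1}(\V)\to\Alg_{E_0}(\Mod_\V(\PrL)).
\]
So it identifies $E_k$-algebra structures on $R$ with $E_k$-algebra structures on $(\C,F)$. The former are the $E_{k+1}$-refinements of $R$, by additivity \cite[Thm.~5.1.2.2]{HA}. The latter are the biclosed $E_k$-monoidal structures with unit $F$, again because $\V$ is idempotent.
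\end{proof}

\begin{rmk}
In the symmetric case, the methods of \cite{GGN15} give uniqueness with no hypothesis on the unit. Let $\mathcal W$ be $\Sp$ or the $(2,1)$-category $\Cat$. Then $\V=\CMon(\mathcal W)$ is an idempotent $\mathcal W$-algebra, so any $\mathcal W$-linear biclosed monoidal structure on $\V$ is $\V$-linear. Its product is therefore $X\otimes Y\otimes N$ for some object $N$, and its unit $J$ satisfies $J\otimes N\simeq1$. Hence the monoidal functor $(-)\otimes J$ from the standard structure is an equivalence. Thus monoidal and braided monoidal categories have no $\Cat$-enriched biclosed monoidal structure, while symmetric monoidal categories have exactly one up to monoidal equivalence.
\end{rmk}

Finally, the theorem restricts the point-set models on which a smash product can be defined.

\begin{cor}\label{strict}
The ordinary category of permutative categories and strict maps has no closed product. Neither does the ordinary category of algebras over the Barratt--Eccles operad in simplicial sets. More generally, let $\C$ be an ordinary locally presentable category that is generated under colimits by co-$H$-objects and has a closed product. Then no model structure on $\C$ presents connective spectra.
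\end{cor}
\begin{proof}
In the first two categories the sum is strictly unital, so the free algebras are co-$H$-objects. The map $F(2)\to F(1)\times F(1)$ identifies $x_1+x_2$ with $x_2+x_1$, so it is not an isomorphism. Theorem \ref{main} now rules out a closed product.

In the general case, $\C$ is semiadditive by Theorem \ref{main}, so every object is a strict commutative monoid. Suppose that a model structure on $\C$ presents connective spectra. The powers of a fibrant object $X$ then define a product-preserving functor from the ordinary theory of commutative monoids to spaces, with underlying space $\Omega^\infty X$. By \cite{Bad02}, $\Omega^\infty X$ is equivalent to a simplicial commutative monoid. If it is connected, it is therefore a product of Eilenberg--Mac~Lane spaces. This fails for $\Omega^\infty\Sigma^\infty S^2$, where precomposition with the Hopf map is nonzero on $\pi_2$.
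\end{proof}

\appendix
\section{The axioms of Hyland and Power}\label{app}

We recall the axioms of \cite[Def.~5]{HP02} in the order used in \cite{Man25}. An equality of natural transformations can be checked on objects, so on $\Cat$ we may state them in terms of objects. Let $A,B,C$ be categories, with objects $a,b,c$, and let $\alpha\in TA$, $\beta\in TB$ and $\gamma\in TC$.
\begin{enumerate}
\item $\Gamma(t_2(a,\beta),\gamma)=t_2(a,\Gamma(\beta,\gamma))$.
\item $\Gamma(\alpha,t_2(b,\gamma))=\Gamma(t_1(\alpha,b),\gamma)$.
\item $\Gamma(\alpha,t_1(\beta,c))=t_1(\Gamma(\alpha,\beta),c)$.
\item $\Gamma(\eta a,\beta)$ is an identity.
\item $\Gamma(\alpha,\eta b)$ is an identity.
\item For $\Phi\in T^2A$, the morphism $\Gamma(\mu\Phi,\beta)$ is $(\mu\circ T\Gamma)(t_1(\Phi,\beta))$ followed by $(\mu\circ Tt_1)(\Gamma(\Phi,\beta))$.
\item For $\Psi\in T^2B$, the morphism $\Gamma(\alpha,\mu\Psi)$ is $(\mu\circ Tt_2)(\Gamma(\alpha,\Psi))$ followed by $(\mu\circ T\Gamma)(t_2(\alpha,\Psi))$.
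\end{enumerate}

\begin{proof}[Proof of Lemma \ref{finite}]
Products in $\Cat$ preserve colimits in each variable. So $(A,B)\mapsto TA\times TB$ is the enriched left Kan extension of its restriction to pairs of finite sets. Invertible modifications $\omega\Rightarrow\omega'$ therefore correspond bijectively to natural families \eqref{gamma} that are compatible with maps of finite sets. This correspondence commutes with transposition.

The functors $t_2(a,-)$ and $t_1(-,b)$ are obtained by applying $T$ to the functors $b\mapsto(a,b)$ and $a\mapsto(a,b)$. Hence every modification satisfies (1)--(3).

By the coend formula, every object of $TA$ is the image of an operation under a functor $S\to A$ with $S$ finite. Likewise, every object of $T^2A$ is obtained from some $\Phi\in TK$ and a family $\alpha^k\in TA$. Taking a disjoint union, we may assume that all the $\alpha^k$ come from a single $S\to A$. So it suffices to check (4)--(7) on such objects with $A$ and $B$ finite sets. There, (4) and (5) become (U), axiom (6) becomes (L), and axiom (7) becomes (R).

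Finally, taking the $\alpha^k$ in (L) and (R) to be variables and using (U) shows that a family satisfying these three conditions is compatible with maps of finite sets.
\end{proof}

\begin{thebibliography}{GMMO23}

\bibitem[Bad02]{Bad02} B. Badzioch, \emph{Algebraic theories in homotopy theory}, Ann. of Math. 155 (2002).

\bibitem[BG20]{BG20} A. Blass and Y. Gurevich, \emph{Braided distributivity}, Theoret. Comput. Sci. 807 (2020).

\bibitem[BH15]{BH15} A. J. Blumberg and M. A. Hill, \emph{Operadic multiplications in equivariant spectra, norms, and transfers}, Adv. Math. 285 (2015).

\bibitem[BKP89]{BKP89} R. Blackwell, G. M. Kelly and A. J. Power, \emph{Two-dimensional monad theory}, J. Pure Appl. Algebra 59 (1989).

\bibitem[Bou17]{Bou17} J. Bourke, \emph{Skew structures in 2-category theory and homotopy theory}, J. Homotopy Relat. Struct. 12 (2017); arXiv:1510.01467.

\bibitem[CG13]{CG13} A. S. Corner and N. Gurski, \emph{Operads with general groups of equivariance, and some 2-categorical aspects of operads in $\Cat$}, arXiv preprint, 2013.

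\bibitem[CJ13]{CJ13} D. Coumans and B. Jacobs, \emph{Scalars, monads, and categories}, in Quantum Physics and Linguistics, Oxford University Press, 2013.

\bibitem[FLK80]{FLK80} F. Foltz, C. Lair and G. M. Kelly, \emph{Algebraic categories with few monoidal biclosed structures or none}, J. Pure Appl. Algebra 17 (1980).

\bibitem[GGN15]{GGN15} D. Gepner, M. Groth and T. Nikolaus, \emph{Universality of multiplicative infinite loop space machines}, Algebr. Geom. Topol. 15 (2015).

\bibitem[GMMO23]{GMMO23} B. J. Guillou, J. P. May, M. Merling and A. M. Osorno, \emph{Multiplicative equivariant $K$-theory and the Barratt--Priddy--Quillen theorem}, Adv. Math. 414 (2023).

\bibitem[HA]{HA} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem[HP02]{HP02} M. Hyland and J. Power, \emph{Pseudo-commutative monads and pseudo-closed 2-categories}, J. Pure Appl. Algebra 175 (2002).

\bibitem[HTT]{HTT} J. Lurie, \emph{Higher Topos Theory}, Princeton University Press, 2009.

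\bibitem[JM70]{JM70} J. S. Johnson and E. G. Manes, \emph{On modules over a semiring}, J. Algebra 15 (1970).

\bibitem[Kel74]{Kel74} G. M. Kelly, \emph{Coherence theorems for lax algebras and for distributive laws}, Lecture Notes in Math. 420, Springer, 1974.

\bibitem[KL93]{KL93} G. M. Kelly and S. Lack, \emph{Finite-product-preserving functors, Kan extensions, and strongly-finitary 2-monads}, Appl. Categ. Structures 1 (1993).

\bibitem[Koc71]{Koc71} A. Kock, \emph{Closed categories generated by commutative monads}, J. Austral. Math. Soc. 12 (1971).

\bibitem[Lac07]{Lac07} S. Lack, \emph{Homotopy-theoretic aspects of 2-monads}, J. Homotopy Relat. Struct. 2 (2007); arXiv:math/0607646.

\bibitem[LF11]{LF11} I. L\'opez Franco, \emph{Pseudo-commutativity of KZ 2-monads}, Adv. Math. 228 (2011).

\bibitem[Lin66]{Lin66} F. E. J. Linton, \emph{Autonomous equational categories}, J. Math. Mech. 15 (1966).

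\bibitem[Man25]{Man25} D. Manco, \emph{Coherence for pseudo commutative monads}, arXiv preprint, September 2025.

\bibitem[Rub21]{Rub21} J. Rubin, \emph{Combinatorial $N_\infty$ operads}, Algebr. Geom. Topol. 21 (2021).

\bibitem[SY19]{SY19} T. M. Schlank and L. Yanovski, \emph{The $\infty$-categorical Eckmann--Hilton argument}, Algebr. Geom. Topol. 19 (2019).

\end{thebibliography}

\end{document}
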